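# The Gaschütz–Žmud′–Rhodes theorem for infinite semigroups of matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steinberg determined the least number of constituents of a faithful completely reducible representation of a finite semigroup. We remove the finiteness hypothesis. For every completely reducible matrix semigroup over any field, we compute the minimum length of a faithful module as a sum of group-theoretic terms indexed by finitely many prime ideals. Over an algebraically closed field the minimum is attained in finite dimension for groups, inverse semigroups and commutative semigroups, but not in general. We also extend Steinberg's full theorem, including its existence criterion, to all matrix epigroups in characteristic zero and all periodic matrix semigroups.

## 1. Introduction

Let K be a field and S a nonempty semigroup, and let S¹ be S with an identity adjoined. A KS-module is a K-vector space, of any dimension, on which S acts linearly. It is *faithful* if distinct elements of S act differently. It is *simple* if SV ≠ 0 and it has no proper nonzero submodule. A semigroup S ⊆ Mₙ(K) is *completely reducible* if Kⁿ is a semisimple module. For finite S, every module of finite length is finite-dimensional.

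### Known results

Gaschütz [G] characterized the finite groups with a faithful irreducible representation. Žmud′ [Z] showed that the least number of constituents of a faithful complex representation is the number of normal generators of the socle; see Lötscher [L] for arbitrary fields. Rhodes [R] characterized the finite semigroups with a faithful irreducible representation.

Steinberg [St, Theorem 3.9] unified these results. He decided when a finite semigroup has a faithful semisimple module, and computed the minimum length of a faithful module in that case. To my knowledge this is the strongest previous result for semigroups.

For infinite groups, criteria for a faithful simple module are known for groups with essential socle, under a restriction on the characteristic (Szechtman [Sz], Szechtman–Tushev [ST]), and for soluble groups of finite rank over fields that are not locally finite (Tushev [T]). Bekka and de la Harpe [BH] treated irreducible unitary representations of countable groups. These results concern a single constituent and do not produce finite-dimensional representations.

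### The invariant

Ideals of S may be empty. An ideal P ≠ S is *prime* if uS¹v ⊄ P whenever u, v ∉ P. For a simple module V, the *annihilator* {s ∈ S : sV = 0} is prime. For s, t ∈ S define the ideal

$$\operatorname{Ann}(s,t)=\{u\in S: uxs=uxt\text{ for all }x\in S^1\}.$$

Let Ass(S) be the set of prime ideals of this form.

Now let S ⊆ Mₙ(K). Call a ∈ S a *pivot* if rank a² = rank a. Let e be the projection onto the image of a along its kernel. The matrices with the same image and kernel as a form a group GL_e with identity e, which we identify with GL(eKⁿ). Put

$$H_a=S\cap \mathrm{GL}_e,\qquad G_a=\text{the subgroup of }\mathrm{GL}_e\text{ generated by }H_a .$$

By Cayley–Hamilton, G_a lies in the linear span of H_a.

For y ∈ S¹ put [y] = eye if eye ∈ GL_e. In that case [y] = a⁻¹(aya)a⁻¹ ∈ G_a. Otherwise put [y] = 0, a formal zero adjoined to G_a. Define a congruence on S by

$$s\equiv_a t\iff [xsy]=[xty]\text{ for all }x,y\in S^1 .$$

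Call S *separated* if the intersection of the congruences ≡_a, over all pivots a, is equality.

Let P be prime. Some element of minimal rank in S∖P is a pivot: if u has minimal rank and uxu ∉ P, take ux. Fix such a pivot a and put

$$H_P=H_a,\qquad G_P=G_a,\qquad N_P=\{g\in G_P: ug=ue\text{ for all }u\in P\}.$$

The subgroup N_P is normal, because PG_P lies in the linear span of P.

**Definition.** Let H be a subsemigroup generating a group G, and let N ⊲ G. A finite abelian subgroup B ≤ N is *admissible* if it is a product of minimal normal subgroups of G and hB ⊆ H for some h ∈ H. Let k(H,G,N) be the least k ≥ 1 such that every admissible subgroup is generated by k conjugacy classes of G, or ∞ if there is no such k. Put

$$k_P=k(H_P,G_P,N_P),\qquad k(S)=\sum_{P\in\operatorname{Ass}(S)}k_P .$$

### New results

**Theorem A.** *Let K be any field and S ⊆ Mₙ(K) any completely reducible semigroup.*

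1. *Ass(S) and the numbers k_P are finite. They depend only on the abstract semigroup S, and not on the pivots, the completely reducible realization, or its field.*
2. *Every faithful KS-module of finite length has, for each P ∈ Ass(S), at least k_P composition factors with annihilator P.*
3. *S has a faithful semisimple module of length k(S). Hence k(S) is the minimum length of a faithful module.*
4. *Suppose that the elements of S have only finitely many images, or only finitely many kernels. Suppose also that K is algebraically closed or real closed, or that each G_P with P ∈ Ass(S) is finitely generated. Then the module in (3) can be chosen finite-dimensional.*

The first hypothesis in (4) holds for finite semigroups and for semigroups of invertible matrices. It holds for inverse semigroups, since a commuting set of idempotent matrices is finite. It also holds for commutative S, since each element acts on each simple summand of Kⁿ invertibly or as zero.

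An *epigroup* is a semigroup in which some power of each element lies in a subgroup. Groups, periodic semigroups and linear algebraic monoids are examples. For epigroups we need not assume complete reducibility.

**Theorem B.** *Let S ⊆ Mₙ(K) be an epigroup and p = char K. Assume that p = 0 or that S is periodic. For k ≥ 0 the following are equivalent.*

1. *S has a faithful semisimple KS-module of length k.*
2. *S has a faithful semisimple KS-module, and a faithful KS-module of finite length with k simple composition factors.*
3. *S is separated, k ≥ k(S), and, if p > 0, no N_P with P ∈ Ass(S) contains a nontrivial normal p-subgroup of G_P.*

For finite S this is exactly Steinberg's theorem (see §6).

For a nontrivial group G we have Ass(G) = {∅} and k(G) = k(G,G,G). Theorems A and B therefore give the following.

**Corollary C.** *Let 1 ≠ G ≤ GLₙ(K).*

1. *Suppose that G is completely reducible, and that K is algebraically closed or G is finitely generated. Then the least number of constituents of a faithful completely reducible matrix representation of G over K is k(G). In particular, G is isomorphic to an irreducible matrix group over K if and only if every finite abelian product of minimal normal subgroups is generated by one conjugacy class.*
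2. *If char K = 0, then G has a faithful semisimple KG-module, and the least length of one is k(G).*

Section 7 shows that the main hypotheses cannot be dropped.

**Borrowed ideas.** The groups G_a and the use of exterior powers come from Okniński's structure theory of matrix semigroups [O]. Lemma 5.1 adapts the Clifford–Munn–Ponizovskii construction, and Proposition 5.2 follows the pattern of [St, Lemma 3.8]. Inducing from an essential subgroup, and embedding torsion-free abelian groups in the multiplicative group of a field, are used in [T] and [Sz]. Associated primes are modelled on commutative algebra; compare [KM] for commutative monoids.

## 2. Linear groups

In this section Ω is an algebraically closed field of characteristic p ≥ 0. Let A be an abelian normal subgroup of a group G. Call a family of characters A → Ω^× *G-faithful* if its common kernel contains no nontrivial normal subgroup of G.

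**Lemma 2.1.** *Let B be a finite abelian product of minimal normal subgroups of G, and let k ≥ 1. Then B has a G-faithful family of k characters if and only if p ∤ |B| and B is generated by k conjugacy classes.*

*Proof.* Every character kills the Sylow p-subgroup of B. If p ∤ |B|, the assertion is [St, Theorem 2.17], applied to the normal subgroup B of the finite group B ⋊ (G/C_G(B)). ∎

**Lemma 2.2.** *Let A be an abelian normal subgroup of G ≤ GLₙ(Ω) with no element of order p. Suppose that every finite subgroup of A that is a product of minimal normal subgroups of G is generated by k ≥ 1 conjugacy classes. Then A has a G-faithful family of k characters.*

*Proof.* For each prime ℓ, the group A[ℓ] = {x ∈ A : x^ℓ = 1} is diagonalizable, hence finite. Let B_ℓ be the product of the minimal normal subgroups of G inside it. Lemma 2.1 gives characters χ₁,…,χ_k of ⊕_ℓ B_ℓ that are G-faithful on each B_ℓ. The group μ of roots of unity in Ω is divisible, so they extend to characters A → μ.

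Let A_t be the torsion subgroup of A. There is a character ι of A with kernel A_t. Indeed, if Ω is algebraic over a finite field, then A = A_t. Otherwise Ω^× is divisible of torsion-free rank |Ω|, so it contains a copy of every torsion-free abelian group of cardinality at most |Ω|.

Replace χ₁ by χ₁ι. This does not change χ₁ on A_t. Since ι(A) is torsion-free, the kernel of χ₁ now lies in A_t. A nontrivial normal subgroup of G in the common kernel would therefore meet some A[ℓ], and hence some B_ℓ, nontrivially. This is impossible. ∎

The next proposition is the main group-theoretic step. It uses standard facts on reductive groups and highest weight modules [H].

**Proposition 2.3.** *Let a subsemigroup H generate the group G ≤ GLₙ(Ω). Let N ⊲ G contain no nontrivial unipotent normal subgroup of G. Then k = k(H,G,N) is finite, and G has k finite-dimensional irreducible representations over Ω whose common kernel M satisfies*

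$$M\cap N\cap H^{-1}H=\{1\}.$$

*Proof.* An abelian normal subgroup of G inside N has no element of order p, since its p-primary part is unipotent and normal. Admissible subgroups are therefore diagonalizable, so each is generated by n elements. Thus k is finite.

Let **G** be the Zariski closure of G, let **G**° be its identity component, and let R be its unipotent radical. Then N ∩ R = 1. The subgroup G₀ = G ∩ **G**° is normal of finite index in G and dense in **G**°.

*Step 1. The set Δ = N ∩ C_G(G₀) ∩ H⁻¹H is a normal subgroup of G, and each finite subset X ⊆ Δ satisfies hX ⊆ H for some h ∈ H.*

Clearly Δ contains 1 and is closed under inverses. Let g, g′ ∈ Δ, and choose s, s′ ∈ H with sg, s′g′ ∈ H. Replacing s and s′ by powers, we may assume that they lie in G₀, so they commute with g and g′. Then

$$ss'gg'=(sg)(s'g'),\qquad ss'g=(sg)s',\qquad ss'g'=s(s'g')$$

all lie in H. This proves closure under products and, by induction, the assertion about X.

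For h ∈ H we have (sh)(h⁻¹gh) = (sg)h ∈ H, so h⁻¹Δh ⊆ Δ. Equality holds because a power of h centralizes Δ. Hence Δ is normal.

*Step 2. Two subgroups of Δ.*

The group Z = Δ ∩ G₀ is central in both Δ and G₀, and has finite index in Δ. Let A be generated by Z and the finite abelian minimal normal subgroups of G inside Δ. Then A is abelian and normal in G. By Step 1 and Lemma 2.2, it has a G-faithful family χ₁,…,χ_k.

Let T be generated by the finite nonabelian minimal normal subgroups of G inside Δ. It is a restricted direct product of nonabelian simple groups, so T ∩ A = 1. Hence T is finite and commutes with A. It has a faithful irreducible representation τ, namely a tensor product of nontrivial irreducible representations of its simple factors [St, Proposition 2.21].

A nontrivial normal subgroup of G inside Δ either meets Z nontrivially or is finite. In both cases it meets A or T nontrivially.

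*Step 3. For each i, the group G₀ has a finite-dimensional irreducible representation π_i in which Z acts by χ_i, and whose kernel maps into the centre of L = **G**°/R.*

The group L is connected reductive, and Z embeds in its centre by density. Let L′ be its derived group. Then Z ∩ L′ is a finite subgroup of a maximal torus of L. So χ_i restricted to Z ∩ L′ extends to a rational character λ of that torus.

Add to λ a large multiple of the sum of the positive roots. This does not change λ on the centre, and it makes ⟨λ,α^∨⟩ > 0 for every simple root α. Let π be the irreducible rational representation of L with highest weight λ. It remains irreducible on G₀, by density.

Let Y be the closed normal subgroup of L that acts by scalars under π. Then [Y,L] is a closed connected normal subgroup of L′ acting trivially. No simple factor of L′ acts trivially, by the choice of λ. Hence [Y,L] = 1, so Y is central.

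The character χ_iλ⁻¹ of Z is trivial on Z ∩ L′. Since Ω^× is divisible, it extends to an abstract character ψ of L/L′. Take π_i = π ⊗ ψ, pulled back to G₀.

*Step 4. The representations of G.*

The finite-index subgroup E = ATG₀ of G is the quotient of A × T × G₀ by {(z,1,z⁻¹) : z ∈ Z}. Thus χ_i ⊗ τ ⊗ π_i is an irreducible representation of E. Let σ_i be an irreducible quotient of the representation it induces on G. Then σ_i is finite-dimensional, and its restriction to E contains χ_i ⊗ τ ⊗ π_i by Frobenius reciprocity.

Put M = ⋂ ker σ_i. Then M ∩ A = M ∩ T = 1, so M ∩ Δ = 1 by Step 2. By Step 3, [M ∩ G₀, G₀] ⊆ R. Since N ∩ R = 1, the group M ∩ N ∩ G₀ centralizes G₀.

*Step 5. Conclusion.*

Let g = s⁻¹t ∈ M ∩ N with s, t ∈ H. For y = hs ∈ Hs ∩ G₀ we have

$$y^{-1}g^{-1}yg=(ths)^{-1}(sht)\in M\cap N\cap G_0\cap H^{-1}H\subseteq M\cap\Delta=\{1\}.$$

So g centralizes Hs ∩ G₀. A Zariski-closed subsemigroup of GLₙ(Ω) is a group, so H is dense in **G**. Therefore Hs ∩ G₀ is dense in **G**°, and g centralizes G₀. Thus g ∈ M ∩ Δ = 1. ∎

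For the rest of this section, Ω is the algebraic closure of K.

**Lemma 2.4.** *Let σ: G → GL_d(Ω) be irreducible, and let the subsemigroup H generate the group G. There is a KG-module W with kernel ker σ that is simple over KH. It is finite-dimensional if [Ω:K] < ∞ or G is finitely generated.*

*Proof.* Let C be the K-span of σ(G). Every finitely generated subalgebra of C is finite-dimensional over K. Hence σ(h)⁻¹ is a K-linear combination of positive powers of σ(h), and σ(H) spans C.

By Burnside's theorem, C is a directed union of finite-dimensional unital K-subalgebras, each spanning M_d(Ω) over Ω. Each of these is prime, hence simple. So C is a simple ring, and any simple C-module W has the required kernel. In the two cases stated, C is finite-dimensional, and so is W. ∎

**Proposition 2.5.** *Let N ⊲ G ≤ GLₙ(K). If p > 0, assume that N contains no nontrivial normal p-subgroup of G. Then k = k(G,G,N) is finite, and there are k simple KG-modules whose common kernel meets N trivially.*

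*Proof.* Admissible subgroups are diagonalizable, so k is finite. By Zorn's lemma, choose A maximal among the abelian normal subgroups of G inside N. Then choose D maximal among the normal subgroups of G inside N with D ∩ A = 1.

By maximality of D, every nontrivial normal subgroup of G inside N meets A × D nontrivially. By maximality of A, the group D contains no nontrivial abelian normal subgroup of G. In particular D has trivial centre and contains no nontrivial unipotent normal subgroup of G.

Proposition 2.3, applied to (G,G,D), gives a finite-dimensional irreducible representation of G over Ω that is faithful on D. Let τ be an irreducible constituent of its restriction to D. By Clifford's theorem, ker τ contains no nontrivial normal subgroup of G.

Choose χ₁,…,χ_k on A by Lemma 2.2. By Lemma 2.4 there is a simple K[A × D]-module with the same kernel as χ_i ⊗ τ. The module it induces on G is cyclic, so it has a simple quotient W_i. Let M be the common kernel of the W_i, and put Y = M ∩ (A × D).

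By Frobenius reciprocity, Y lies in every ker(χ_i ⊗ τ). Hence Y ∩ D = 1, so Y centralizes D. As D has trivial centre, Y ≤ A. The family χ_i is G-faithful, so Y = 1. Therefore M ∩ N = 1. ∎

## 3. Prime ideals of matrix semigroups

Let S ⊆ Mₙ(K) be any semigroup. We use the following immediate consequence of simplicity.

(∗) *If V is a simple module, z, z′ ∈ KS, and zS¹z′ kills V, then z or z′ kills V.*

For a pivot a, the definitions give

$$[h]=h,\qquad [xhy]=[x]\,h\,[y]\qquad(h\in H_a,\ x,y\in S^1).\tag{1}$$

Define the ideal P_a = {s ∈ S : [xsy] = 0 for all x, y ∈ S¹}. It contains every element of rank less than rank a. By (1), aya ∈ P_a if and only if [y] = 0. Consequently

$$s\equiv_a t\iff\text{for all }x,y\in S^1,\ axsya\text{ and }axtya\text{ are equal or both lie in }P_a.\tag{2}$$

**Lemma 3.1.** *Let a and b be pivots.*

1. *P_a is prime, and there are only finitely many ideals of this form.*
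2. *If a ∉ P_b, then P_b ⊆ P_a.*
3. *If s ≢_a t and u, v ∉ P_a, then uzsz′v ≢_a uztz′v for some z, z′ ∈ S.*
4. *If P_a = P_b, then ≡_a and ≡_b coincide.*

*Proof.* (1) Let r = rank a. On the S-module ΛʳKⁿ, the operator Λʳa is a nonzero multiple of the rank-one idempotent Λʳe. So exactly one composition factor V_a of this module is not killed by a. Moreover Λʳ(aya) is a multiple of Λʳe, nonzero exactly when [y] ≠ 0. By (∗), P_a is the annihilator of V_a. Both assertions follow.

(2) Suppose that s ∈ P_b∖P_a. Then some h = axsya lies in H_a ∩ P_b. Put j = rank b. By Cayley–Hamilton, Λʲe is a polynomial without constant term in Λʲh. Since h kills V_b and a = ae, the element a kills V_b. So a ∈ P_b.

(3) Choose elements of S¹ with [xsy] ≠ [xty], [x₁uy₁] ≠ 0 and [x₂vy₂] ≠ 0. Put z = y₁ax and z′ = yax₂. By equation (1),

$$[x_1uzsz'vy_2]=[x_1uy_1]\,a\,[xsy]\,a\,[x_2vy_2].$$

This differs from the same expression with t in place of s.

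(4) Let s ≢_a t. Since b ∉ P_b = P_a, part (3) gives bzsz′b ≢_a bztz′b. These two elements are distinct and do not both lie in P_b. So s ≢_b t by equation (2). The converse is symmetric. ∎

**Lemma 3.2.** *If S has a faithful semisimple module, then S is separated.*

*Proof.* Let s ≠ t, and let V be a simple module on which they act differently. Let a be a pivot of minimal rank outside the annihilator of V. Suppose that s ≡_a t. Then axsya and axtya are always equal or both of smaller rank than a, and in the second case both kill V. So aS¹(s−t)S¹a kills V, contrary to (∗). ∎

**Lemma 3.3.** *Let S be separated. For s ≠ t,*

$$\operatorname{Ann}(s,t)=\bigcap_{a\,:\,s\not\equiv_a t}P_a.\tag{3}$$

*The set Ass(S) is finite. If P ∈ Ass(S) and a is a pivot of minimal rank in S∖P, then P = P_a.*

*Proof.* If u lies in the right side of (3), then uxs ≡_a uxt for every pivot a and every x. Hence uxs = uxt. The opposite inclusion follows from Lemma 3.1(3).

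A prime ideal that is a finite intersection of ideals equals one of them. So each P ∈ Ass(S) is some P_b, and Ass(S) is finite. For a as in the statement, P ⊆ P_a by Lemma 3.1(2). Conversely, let s ∉ P. By primeness some axsya lies outside P, so it has the same rank as a. Thus s ∉ P_a. ∎

## 4. The lower bound

In this section S ⊆ Mₙ(K) is separated, P ∈ Ass(S), and F is any field. Write H, G, N for H_P, G_P, N_P. For an FS-module V put V^P = {v : uv = 0 for all u ∈ P}. This is a submodule.

**Lemma 4.1.** *Let B be admissible, with hB ⊆ H. Let V be a simple FS-module with annihilator P. There is a character χ of B, over the algebraic closure of F, with the following property: if χ(g⁻¹bg) = 1 for all g ∈ G, then hb and h act equally on V.*

*Proof.* Extend b ↦ hb to a linear map FB → FS, written β ↦ hβ. Let b, c ∈ B and y ∈ S¹. If [y] = 0, then (hb)y(hc) ∈ P. Otherwise, with g = [y]h,

$$(hb)\,y\,(hc)=(hy)\cdot h(g^{-1}bg)c .$$

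Hence, for G-invariant ideals I and I′ of FB,

$$(hI)S^1(hI')\subseteq FP+FS\cdot h(II').$$

Let 𝔭 be the largest G-invariant ideal of FB such that h𝔭 kills V. By the inclusion above and (∗), if I and I′ are G-invariant and II′ ⊆ 𝔭, then I ⊆ 𝔭 or I′ ⊆ 𝔭.

For each G-orbit O of maximal ideals of FB, let I_O be the intersection of its members. The product of all the I_O is nilpotent, so some I_O lies in 𝔭. Take for χ a character defined by a member of O. If χ is trivial on all conjugates of b, then b − 1 ∈ I_O. So hb − h kills V. ∎

**Proposition 4.2.** *Suppose that S has a faithful semisimple FS-module of finite length. Then every faithful FS-module V of finite length has at least k_P composition factors with annihilator P.*

*Proof.* Let V have length ν, and let V₁,…,V_m be its composition factors with annihilator P. Let I be the intersection of those annihilators of composition factors that strictly contain P, with I = S if there are none. Since P is prime, I ⊄ P.

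First we show that m ≥ 1. Write P = Ann(s₀,t₀), so that (s₀−t₀)V ⊆ V^P. If m = 0, then I kills every composition factor of V^P, so I^ν kills V^P. Faithfulness gives I^ν ⊆ Ann(s₀,t₀) = P, which contradicts primeness.

Now let B be admissible, with hB ⊆ H. Let χ₁,…,χ_m be the characters that Lemma 4.1 attaches to V₁,…,V_m. By Lemma 2.1, it suffices to show that they are G-faithful. Suppose that they are not. Then there is b ∈ B of prime order ℓ such that hb and h agree on every V_i.

Since I ⊄ P = P_a, there is w ∈ I ∩ H. Choose a power s of wh that centralizes B, and put t = sb. The elements s and t are distinct, lie in I, commute, and satisfy s^ℓ = t^ℓ. Put d = t − s ∈ FS. It has two properties:

- dV ⊆ V^P, because b ∈ N gives ut = (us)b = us for all u ∈ P.
- d kills every composition factor whose annihilator contains P. For the V_i this is the choice of b. For the others it holds because s, t ∈ I.

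Suppose first that V is semisimple. Each simple summand either lies in V^P or meets it trivially, and in both cases d kills it. This contradicts faithfulness. So the proposition holds for semisimple V. As such a V exists, Lemma 2.1 also shows that char F does not divide the order of any admissible subgroup.

For general V we therefore have ℓ ≠ char F, and the two properties give d^{ν+1}V = 0. Expanding (s+d)^ℓ = s^ℓ gives ℓs^{ℓ−1}d = d²q, where q is a polynomial in s and d. Iterating,

$$\ell^{\nu}s^{\nu(\ell-1)}d=d^{\nu+1}q^{\nu}.$$

So sʲt and s^{j+1} agree on V for j = ν(ℓ−1). By faithfulness they are equal. Cancelling in G gives t = s, a contradiction. ∎

## 5. Constructing faithful modules

**Lemma 5.1.** *Let a be a pivot, and let W be a KG_a-module that is simple over KH_a. There is a simple KS-module W̃ with annihilator P_a that contains W as a KH_a-submodule. If W is finite-dimensional and the elements of S have finitely many images or finitely many kernels, then W̃ is finite-dimensional.*

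*Proof.* Let S act on functions f: S¹ → W by (sf)(x) = f(xs). Let W̃ be the span of the functions

$$f_{y,w}(x)=[xy]\,w\qquad(y\in S^1,\ w\in W).$$

We have sf_{y,w} = f_{sy,w}. So W̃ is a submodule, it is generated by the f_{1,w}, and its annihilator is P_a. By (1),

$$hf=f_{1,\,hf(1)}\qquad(h\in H_a,\ f\in\widetilde W).$$

Since f_{1,w}(1) = w, the map w ↦ f_{1,w} embeds W as a KH_a-module. A nonzero submodule of W̃ contains some f with f(1) ≠ 0. By the last formula and the simplicity of W, it contains every f_{1,w}. So W̃ is simple.

For the last assertion, let Y be the set of y ∈ S¹ with [xy] ≠ 0 for some x. If y ∉ Y, then f_{y,w} = 0. Suppose that y, y′ ∈ Y and that ya and y′a have the same image. Then y′e = yeg for some g ∈ GL_e. Choosing x with [xy] ≠ 0 gives [xy′] = [xy]g, so g ∈ G_a. Hence f_{y′,w} = f_{y,gw}. Thus dim W̃ is at most dim W times the number of images.

Dually, let X be the set of x ∈ S¹ with [xy] ≠ 0 for some y. Every f ∈ W̃ vanishes outside X. If x, x′ ∈ X and ax and ax′ have the same kernel, then ex′ = gex with g ∈ G_a. So f(x′) = gf(x) for all f ∈ W̃. Thus dim W̃ is at most dim W times the number of kernels. ∎

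**Proposition 5.2.** *Let S be separated. For each P ∈ Ass(S), let (W_{P,i}) be a nonempty family of KG_P-modules, each simple over KH_P. Suppose that its common kernel meets N_P ∩ H_P⁻¹H_P only in the identity. Then ⊕_{P,i} W̃_{P,i} is faithful.*

*Proof.* Let s ≠ t. Choose a pivot a with s ≢_a t for which P = P_a is minimal under inclusion. Choose x, y with [xsy] ≠ [xty], and put s′ = axsya and t′ = axtya. Then [s′] ≠ [t′].

Suppose that s′ ≢_b t′ for a pivot b. Then s ≢_b t and a ∉ P_b. So P_b ⊆ P by Lemma 3.1(2), and P_b = P by minimality. Equation (3) now gives Ann(s′,t′) = P. In particular P ∈ Ass(S). By Lemmas 3.1(4) and 3.3, we may assume from the start that a is the pivot chosen for P.

It suffices to separate s′ and t′. If exactly one of them lies in P, then any W̃_{P,i} does so. Otherwise both lie in H_P. Since us′ = ut′ for all u ∈ P, we have t′s′⁻¹ ∈ N_P. Its conjugate s′⁻¹t′ is thus a nonidentity element of N_P ∩ H_P⁻¹H_P. So s′ and t′ act differently on some W_{P,i}, and hence on W̃_{P,i}. ∎

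**Lemma 5.3.** *Let S be separated, P ∈ Ass(S), and V a simple KS-module. Assume that V ⊆ Kⁿ or that G_P ⊆ S, so that the elements of G_P act on V. Then either every element of N_P acts on V as e does, or eV is a simple KG_P-module.*

*Proof.* For g ∈ N_P we have (g−e)V ⊆ V^P. This is zero unless P kills V. Suppose that P kills V. Then each eye = a⁻¹(aya)a⁻¹ either lies in G_P or kills V. For 0 ≠ v ∈ eV we therefore get eV = eKS¹v = KG_P v. So eV is simple or zero, and if it is zero the first alternative holds. ∎

## 6. Proofs of the theorems

**Proof of Theorem A.** By Lemmas 3.2 and 3.3, S is separated and Ass(S) is finite.

Let P ∈ Ass(S), and let Y ≤ N_P be a unipotent normal subgroup of G_P. By Kolchin's theorem, Y fixes a nonzero vector in each simple KG_P-submodule of eKⁿ. Being normal, it acts trivially on each of them. By Lemma 5.3, every element of Y agrees with e on every simple summand of Kⁿ. So Y is trivial.

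Proposition 2.3 and Lemma 2.4 now show that k_P is finite and supply k_P modules W_{P,i} satisfying the hypothesis of Proposition 5.2. This proves (3). The dimension statements in Lemmas 2.4 and 5.1 give (4), and Proposition 4.2 gives (2).

For (1), let k′_P be computed from another completely reducible realization, over a field K′, with any choice of pivots. The construction gives a faithful semisimple K′S-module of finite length with exactly k′_P constituents of annihilator P. Proposition 4.2 with F = K′ gives k_P ≤ k′_P. Equality follows by symmetry. ∎

**Proof of Theorem B.** Let a be a pivot and h ∈ H_a. Some power of h lies in a subgroup of S. The identity of that subgroup has the same image and kernel as h, so it is e. Hence h⁻¹ ∈ S, and H_a = G_a ⊆ S.

(1) ⇒ (2) is trivial.

(3) ⇒ (1). Propositions 2.5 and 5.2 give a faithful semisimple module of length k(S). Add k − k(S) copies of the trivial module.

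(2) ⇒ (3). By Lemma 3.2, S is separated. Suppose that p > 0, so that S is periodic. Let Y ≤ N_P be a normal p-subgroup of G_P. Periodic linear groups are locally finite, by Schur's theorem [W]. So the ideal of KG_P generated by {g − e : g ∈ Y} is nil, by the corresponding fact for finite groups. Thus Y acts trivially on every simple KG_P-module. By Lemma 5.3, every element of Y agrees with e on every simple KS-module. Hence Y is trivial.

Propositions 2.5 and 5.2 now show that S has a faithful semisimple module of finite length. Proposition 4.2 gives k ≥ k(S). ∎

**Recovering Steinberg's theorem.** Let S be finite, realized by its action on KS¹. We use the notation of [St]. Every pivot may be replaced by its idempotent e, which lies in a regular 𝒥-class J. Then G_e = G_J and P_e = {s : e ∉ S¹sS¹}. So inclusion among the P_e is the order on regular 𝒥-classes.

The congruence ≡_e is the generalized group mapping congruence ≡_J. Indeed, exsye ∈ G_J forces ex, ye ∈ J, while conversely J ⊆ S¹eS¹ and J ∩ eSe = G_J. Thus S is separated exactly when ≡_GGM is trivial.

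Assume this holds. Equation (3) and the first two paragraphs of the proof of Proposition 5.2 show that P_e ∈ Ass(S) exactly when J is irreducible. Equation (3), applied to the pairs (e,g), shows that N_{P_e} = N_J.

Finally, the admissible subgroups are the submodules of the semisimple ℤG_J-module A(G_J) ∩ N_J. By [St, Propositions 2.8 and 2.19], k_{P_e} = k_J and the conditions on the characteristic agree. So Theorem B specializes to [St, Theorem 3.9].

## 7. Sharpness

**Example 7.1. The condition hB ⊆ H is needed in the definition of k_P.** Let x, y freely generate a free subgroup Γ of SL₂(ℤ). Let Γ act diagonally on ℂ² ⊕ ℂ², and let c_i act as −1 on the i-th summand and as 1 on the other. Let S be the semigroup generated by y, yx, yx²c₁ and yx³c₂.

Then S is completely reducible and generates the group Γ × C₂ × C₂, whose central subgroup C₂ × C₂ needs two conjugacy classes. However, the words yxⁱ freely generate a free semigroup. So projection to Γ is a faithful irreducible representation of S.

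**Example 7.2. The hypothesis on images or kernels is needed in Theorem A(4).** For each m we give a completely reducible epigroup S over ℂ with k(S) = 1, such that every faithful finite-dimensional semisimple module has length at least m.

Let Σ be the semigroup of rank-one 2 × 2 matrices with positive rational entries. Let S = Σᵐ, acting on (ℂ²)ᵐ. All elements have rank m, so Ass(S) = {∅}. Let ε ∈ Σ have all entries 1/2, and put e = (ε,…,ε). The group G_e ≅ (ℚ_{>0})ᵐ is torsion-free, so k(S) = 1.

Let ρ be a finite-dimensional irreducible representation of S on V. Since S = SeS, we have eV ≠ 0. Since eS¹e = G_e, the space eV is a simple G_e-module. So it is one-dimensional and affords a character χ₁ ⊗ ⋯ ⊗ χ_m.

Fix j. For x, y ∈ ℚ_{>0}, let u_x, v_y ∈ S have j-th coordinates (1,1)ᵀ(x,1) and ½(1,y)ᵀ(1,1), and all other coordinates ε. The j-th coordinate of u_xv_y is (x+y)ε, so

$$\chi_j(x+y)=\operatorname{tr}\big(\rho(u_x)\rho(v_y)\big).$$

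Hence the functions x ↦ χ_j(x+y) span a finite-dimensional space. This space is invariant under the shift θf(x) = f(x+1) and under all dilations by positive rationals. Dilation by an integer q ≥ 1 conjugates θ^q to θ. The finite spectrum of θ is therefore equal to its own set of q-th powers for every q, so it lies in {0,1}.

It follows that χ_j agrees with a nonzero polynomial f on all large integers. If f has degree d_j, then χ_j(q) = lim_{r→∞} f(qr)/f(r) = q^{d_j}. So G_e acts on eV by (c₁,…,c_m) ↦ ∏ c_j^{d_j}.

Fewer than m such characters have a common kernel containing a nonidentity element (2^{n₁},…,2^{n_m}). This element and e are not separated.

**Example 7.3. One cannot drop both complete reducibility and the epigroup hypothesis.** This example is suggested by Bergman's ring [B]. Let

$$u=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad t=\begin{pmatrix}2&0\\0&1\end{pmatrix},\qquad S=\{u^it^j:i\in\mathbb Z,\ j\ge0\}\subseteq \mathrm{GL}_2(\mathbb C).$$

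Here tu = u²t. The semigroup S is separated and generates a torsion-free group, so k(S) = 1. We show that on each simple module V we have uᵐt = t for some m ≥ 1. Hence S has no faithful semisimple module of finite length.

We may assume that tV ≠ 0. The elements uⁱtʲ with j ≥ 1 form an ideal. So each nonzero v ∈ V satisfies a relation

$$v=\sum_{j=1}^r c_j(u)\,t^jv,\qquad c_j\in\mathbb C[u^{\pm1}],\quad c_r\ne0.\tag{4}$$

The ℂ[u^{±1}]-torsion of V is a submodule, so V is torsion or torsion-free.

Suppose that V is torsion-free, and fix a relation (4). Choose an odd prime q whose cyclotomic polynomial Φ is coprime to c_r. Since Φ(u) divides Φ(u²), the space ΦV is a nonzero submodule, so ΦV = V. Let 𝒪 be the ring of rational functions in u with denominator coprime to Φ. It is stable under u ↦ u², so t acts on 𝒪 ⊗ V. By (4), this 𝒪-module is generated by v, tv, …, t^{r−1}v. Nakayama's lemma makes it zero, a contradiction.

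So V is torsion. Let v be any eigenvector of u, with eigenvalue λ. Then u^{2^j} − λ kills tʲv. By (4), λ^{2^j} = λ for some j ≥ 1. Thus every eigenvalue of u is a root of unity of odd order.

Since V = Σ_j ℂ[u^{±1}]tʲv, the operator u is diagonalizable, and each of its eigenvalues is a 2ʲ-th root of λ for some j. Having odd order, each eigenvalue has the same order m as λ. Hence uᵐ = 1 on V.

**Example 7.4. Periodicity is needed in Theorem B when p > 0.** The group C_p ≀ ℤ embeds in GL₂(𝔽_p(x)) and has a nontrivial normal p-subgroup. Nevertheless it has a faithful simple module over every field of characteristic p; see [ST, §3].
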